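\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}}

\title{Orthogonality to Singular Vectors\\
and Complete Reducibility of Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ and $Z$ be irreducible highest weight modules over a classical or
quantum semi-simple group. By a theorem of Mudrov, $V\otimes Z$ is completely
reducible exactly when the product of the Shapovalov forms is non-degenerate on
the span of singular vectors. We deduce this from one observation: under the
non-degeneracy assumption, a submodule orthogonal to all singular vectors is
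zero. The proof involves no extremal twist, no filtration and no induction.

\medskip
\noindent{\it Key words:} singular vectors; contravariant form; highest weight
modules; complete reducibility

\noindent{\it 2020 Mathematics Subject Classification:} 17B10; 17B37
\end{abstract}

\section{Introduction}

Let $V$ and $Z$ be irreducible highest weight modules, of arbitrary dimensions,
over a complex semi-simple Lie algebra $\mathfrak g$ or over its quantum group
at $q$ not a root of unity. The module $M=V\otimes Z$ need not be completely
reducible, but it always carries a non-degenerate contravariant form, the
product of the Shapovalov forms~\cite{Sh}. Mudrov \cite[Theorem~6.3]{M1} proved
that $M$ is completely reducible if and only if this form remains non-degenerate
on the span $M^+$ of singular vectors or, equivalently, on the sum of highest
weight submodules. The purpose of this note is a short proof of that theorem.

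The hard part of \cite{M1} is to show that singular vectors generate $M$. For
that, $M^+$ is parametrized by a subspace of $V$, the form is converted into an
operator called the extremal twist, and this operator is followed by induction
along a filtration of $M$. The criterion is quoted in the subsequent papers
\cite{M2,M3}, and a variant of it is obtained in \cite[Proposition~3.2]{M3} by
the same induction. The closest earlier work we know is due to Coulembier
\cite[Section~5]{C} and concerns basic classical Lie superalgebras. He
identified $M^+$ with the orthogonal complement of $\mathfrak g_-M$ and
formulated complete reducibility as the splitting
$M=M^+\oplus\mathfrak g_-M$, which comes close to the classical case of the
criterion. For finite-dimensional $M^+$ he derived a sufficient condition by
comparing dimensions while descending through the weights of singular vectors.

Our argument is as follows. Every non-zero submodule meets $M^+$. So if the form
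is non-degenerate on $M^+$, no non-zero submodule is orthogonal to $M^+$. Apply
this to a proper submodule of a highest weight submodule: it follows that
highest weight submodules are irreducible. Apply it to the orthogonal complement
of their sum: it follows that the sum is $M$. The tensor structure serves only
to supply the form, so the criterion holds for a wider class of modules,
including products of any finite number of irreducible highest weight modules.
The classical and quantum cases are treated by the same words.

The ingredients are not new. The orthogonality in
Proposition~\ref{forms}(ii) below is the easy half of Coulembier's observation,
and the first of the two applications is essentially the reasoning of
\cite[Lemma~6.2]{M1}. Eliminating an orthogonal complement by finding a singular
vector in it is a familiar device, used for particular oscillator
representations in \cite[Section~9.2]{X}. Our contribution is to notice that
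this device settles the hard part of the general criterion at once, in place of
the extremal twist and the filtration. Sections~\ref{sec-prelim}
and~\ref{sec-forms} recall standard material with proofs, and the argument
itself is in Section~\ref{sec-main}. No result of the papers just discussed is
used.

\section{Preliminaries}\label{sec-prelim}

Let $\mathfrak h\subset\mathfrak g$ be a Cartan subalgebra, $\Pi$ a basis of
simple roots, and $\Gamma_+=\mathbb Z_{\geqslant0}\Pi$. The invariant inner
product on $\mathfrak h^*$ is normalized, as usual, to take rational values on
roots. We write $U$ for either $U(\mathfrak g)$ or $U_q(\mathfrak g)$, where
$q\in\mathbb C^\times$ is not a root of unity; see \cite{ChP} for the defining
relations. The generators $e_\alpha$, $f_\alpha$, $\alpha\in\Pi$, generate
subalgebras $U^+$ and $U^-$, respectively. The subalgebra $U^0$ is generated by
$\mathfrak h$ in the classical case and by the group-like elements
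$q^{\pm h_\alpha}$ in the quantum case. One has $U=U^-U^0U^+$.

In the conventions of \cite{M1}, the comultiplication is
\[
\Delta(e_\alpha)=e_\alpha\otimes q^{h_\alpha}+1\otimes e_\alpha,\qquad
\Delta(f_\alpha)=f_\alpha\otimes 1+q^{-h_\alpha}\otimes f_\alpha,
\]
and $\omega$ is the involutive anti-automorphism of $U$ such that
\[
\omega(e_\alpha)=-f_\alpha q^{h_\alpha},\qquad
\omega(f_\alpha)=-q^{-h_\alpha}e_\alpha,\qquad
\omega|_{U^0}=\mathrm{id}.
\]
For $U(\mathfrak g)$, read $q^{\pm h_\alpha}$ as $1$ in these formulas. A check
on generators gives $\Delta\circ\omega=(\omega\otimes\omega)\circ\Delta$.

Denote by $M[\mu]$ the subspace of weight $\mu\in\mathfrak h^*$ in a
$U$-module $M$. We call $M$ \emph{bounded} if, for some
$\lambda\in\mathfrak h^*$,
\[
M=\bigoplus_{\mu\in\lambda-\Gamma_+}M[\mu],\qquad \dim M[\mu]<\infty .
\]
Highest weight modules and their finite tensor products are bounded. Distinct
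elements of $\lambda-\Gamma_+$ define distinct characters of $U^0$, as $q$ is
not a root of unity. Hence every submodule of $M$ is graded by weights. The
\emph{height} of a vector of weight $\mu$ is the number of simple roots in
$\lambda-\mu$, counted with multiplicities. Each $e_\alpha$ decreases height by
one and each $f_\alpha$ increases it by one.

A \emph{singular vector} is a non-zero weight vector $u$ annihilated by all
$e_\alpha$, and $Uu$ is then called a highest weight submodule. Put
\[
M^+=\bigcap_{\alpha\in\Pi}\ker e_\alpha,\qquad
M^-=\sum_{\alpha\in\Pi}f_\alpha M,\qquad
M^\circ=UM^+ .
\]
Thus $M^+$ is the span of singular vectors and $M^\circ$ is the sum of all
highest weight submodules. Recall that a module is completely reducible if and
only if it is a sum, not necessarily direct, of irreducible submodules.

\begin{Proposition}\label{weights}
Let $M$ be a bounded module.
\begin{enumerate}\itemsep=0pt
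\item[$i)$] Every non-zero submodule of $M$ contains a singular vector.
\item[$ii)$] If $u$ is singular, then $Uu\subset\mathbb Cu+M^-$, and every
proper submodule of $Uu$ lies in $M^-$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (i), take a non-zero weight vector of least height in the submodule. For
(ii), write $Uu=U^-u=\mathbb Cu\oplus\sum_\alpha f_\alpha U^-u$. The second
summand is the sum of all weight subspaces of $Uu$ other than $\mathbb Cu$. It
contains every proper submodule, because the latter is graded and misses $u$.
\end{proof}

\section{Contravariant forms}\label{sec-forms}

A \emph{contravariant form} on a $U$-module is a symmetric bilinear form with
$\langle xv,w\rangle=\langle v,\omega(x)w\rangle$ for all $x\in U$ and all
vectors $v$, $w$. Since $\omega$ fixes $U^0$, distinct weight subspaces are
orthogonal. We write $X^\perp$ for the space of all vectors orthogonal to a
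subspace $X$.

We recall the Shapovalov form on an irreducible module $V$ with highest vector
$1_V$. For $x\in U$, let $\phi(x)$ be the coefficient of $1_V$ in the weight
decomposition of $x1_V$. In the sum
$U=U^0+\sum_\alpha f_\alpha U+\sum_\alpha Ue_\alpha$, the last two terms are
killed by $\phi$ and interchanged by $\omega$, so $\phi\circ\omega=\phi$. Hence
$\langle x1_V,y1_V\rangle=\phi(\omega(x)y)$ is symmetric and well defined, and
it is clearly contravariant. Its kernel is a submodule not containing $1_V$, so
the form is non-degenerate.

\begin{Definition}
For irreducible highest weight modules $V$ and $Z$, the \emph{canonical form} on
$V\otimes Z$ is
$\langle v\otimes z,v'\otimes z'\rangle=\langle v,v'\rangle\langle z,z'\rangle$.
\end{Definition}

It is non-degenerate as a product of non-degenerate forms, and it is
contravariant because $\omega$ respects $\Delta$.

\begin{Proposition}\label{forms}
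Let $M$ be a bounded module with a non-degenerate contravariant form.
\begin{enumerate}\itemsep=0pt
\item[$i)$] If $X\subset M$ is a submodule, so is $X^\perp$, and $X^\perp=0$
implies $X=M$.
\item[$ii)$] The subspaces $M^-$ and $M^+$ are orthogonal.
\end{enumerate}
\end{Proposition}

\begin{proof}
Contravariance shows that $X^\perp$ is a submodule. The form is non-degenerate
on each finite-dimensional space $M[\mu]$, so any graded subspace $X$ satisfies
\begin{equation}\label{dim}
\dim X[\mu]+\dim X^\perp[\mu]=\dim M[\mu].
\end{equation}
This gives (i). Assertion (ii) follows from the identity
\begin{equation}\label{adj}
\langle f_\alpha v,u\rangle=-\big\langle v,q^{-h_\alpha}e_\alpha u\big\rangle,
\qquad v,u\in M,
\end{equation}
whose right-hand side vanishes for $u\in M^+$.
\end{proof}

\section[Complete reducibility]{Complete reducibility of
$\boldsymbol{V\otimes Z}$}\label{sec-main}

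In this section $M$ is $V\otimes Z$ with its canonical form or, more generally,
any bounded module with a non-degenerate contravariant form.

\begin{Lemma}\label{key}
Suppose that the form is non-degenerate on $M^+$. Then every submodule
orthogonal to $M^+$ is zero.
\end{Lemma}

\begin{proof}
Otherwise it contains a singular vector, by Proposition~\ref{weights}(i). That
is a non-zero element of $M^+$ orthogonal to $M^+$.
\end{proof}

The criterion is obtained by using this lemma twice.

\begin{Theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$i)$] $M$ is completely reducible;
\item[$ii)$] $M$ equals the sum $M^\circ$ of its highest weight submodules;
\item[$iii)$] the form is non-degenerate on $M^\circ$;
\item[$iv)$] the form is non-degenerate on $M^+$.
\end{enumerate}
\end{Theorem}

\begin{proof}
An irreducible submodule is generated by a singular vector, by
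Proposition~\ref{weights}(i). So (i) implies (ii), which trivially implies
(iii). By Proposition~\ref{weights}(ii) we have $M^\circ\subset M^++M^-$. A
vector of $M^+$ orthogonal to $M^+$ is also orthogonal to $M^-$, hence to
$M^\circ$. So (iii) implies (iv).

Assume (iv). A proper submodule of a highest weight submodule lies in $M^-$, so
it is orthogonal to $M^+$ and vanishes by Lemma~\ref{key}. Thus all highest
weight submodules are irreducible. The submodule $(M^\circ)^\perp$ is also
orthogonal to $M^+$ and vanishes by Lemma~\ref{key}. Thus their sum $M^\circ$ is
all of $M$, by Proposition~\ref{forms}(i). This proves (i).
\end{proof}

For $M=V\otimes Z$, this is Mudrov's criterion in both of its formulations. Its
companion statement, \cite[Corollary~6.4]{M1}, can also be obtained without the
extremal twist.

\begin{Corollary}
The module $M$ is completely reducible if and only if all its highest weight
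submodules are irreducible.
\end{Corollary}

\begin{proof}
Necessity was shown in the proof of Theorem~\ref{main}. Conversely, if highest
weight submodules are irreducible, then $M^\circ$ is completely reducible, and
it suffices to show that $(M^\circ)^\perp=0$. If not, choose a non-zero weight
vector $u\in(M^\circ)^\perp$ of least height $k$. It is singular, so
$u\in M^\circ$. By \eqref{dim}, all vectors of height less than $k$ belong
to~$M^\circ$.

Identity \eqref{adj} and non-degeneracy give $(M^-)^\perp=M^+$, whence
$(M^+)^\perp=M^-$ by \eqref{dim}. Therefore $u=\sum_\alpha f_\alpha v_\alpha$
with $v_\alpha$ of height $k-1$, and so $v_\alpha\in M^\circ$. Let
$p\colon M^\circ\to Uu$ be a $U$-linear projection. It kills every $v_\alpha$,
since all heights in $Uu$ are at least $k$. Then
$u=p(u)=\sum_\alpha f_\alpha p(v_\alpha)=0$, a contradiction.
\end{proof}

\end{document}
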